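\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title{On the full twist and the complexity of Khovanov homology of 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelom\"aki and Sch\"utz proved that the integral Khovanov homology of a closed $3$-braid can be computed in polynomial time. We give a short proof. One exact triangle describes the effect of a full twist on an arbitrary $3$-braid, and after at most two full twists in the normal form it splits for degree reasons. This replaces the class-by-class computations on which the original proof depends.
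\end{abstract}

\section{Introduction}

Khovanov homology \cite{Kh00} determines the Jones polynomial, so it is $\#$P-hard to compute for general link diagrams \cite{JVW}. This obstacle disappears for closed braids with a bounded number of strands, whose Jones polynomials can be found quickly \cite{MS}. One may hope that the same is true of their homology.

\begin{conjecture}[Przytycki, Silvero \cite{PS}]
For each $t$, the Khovanov homology of a closed $t$-braid is computable in time polynomial in the length of the braid word.
\end{conjecture}

Ranks can grow exponentially even for $t=3$, so a homology group is to be given by the multiplicities of its cyclic summands, written in binary. Our purpose is to simplify the proof of the three-strand case.

\begin{theorem}[{Kelom\"aki, Sch\"utz \cite[Thm.~1.3]{KS}}]\label{thm:main}
There is a polynomial time algorithm which, given a braid word on three strands, computes the bigraded integral Khovanov homology of its closure.
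\end{theorem}

The proof in \cite{KS} goes through Murasugi's seven families of conjugacy classes \cite{Mu}. Four are covered by the computations of Chandler, Lowrance, Sazdanovi\'c and Summers \cite{CLSS}. Each of the other three needs its own formula \cite[Thms.~3.2--3.4]{KS}. These formulas rest on Sch\"utz's structure theorems for the complexes of $3$-braids \cite[\S\S6--9]{Sch}, followed in two cases by an analysis of exceptional bidegrees. We use none of these results. Their place is taken by the following statement, in which $C(\beta)$ is the Khovanov complex of the closure of $\beta$, $w(\beta)$ is the writhe, $\Delta^2$ is the full twist, and $u$ and $q$ raise the homological and quantum degrees.

\begin{theorem}\label{thm:triangle}
Let $A=\Z[X]/(X^2)$ and $N=(A\xrightarrow{2X}uq^2A)$, and put
\[
K=q^4A\oplus u^2q^8N\oplus u^5q^{14}A.
\]
For every $3$-braid $\beta$ there is an exact triangle of complexes of free graded $A$-modules
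\begin{equation}\label{eq:triangle}
q^{w(\beta)}K\longrightarrow C(\Delta^2\beta)\longrightarrow u^4q^{12}C(\beta).
\end{equation}
\end{theorem}

We never have to compute the maps in this triangle. The complex $K$ lies on a single diagonal. If the third term lies on lower diagonals than the first, the triangle splits. If it lies on the same diagonal, the middle term is thin, and is therefore determined by the Jones polynomial and linking numbers. What remains are alternating diagrams, which are thin too, and diagrams with at most $13$ crossings outside one twist region.

The proof of Theorem~\ref{thm:triangle} needs only the complex of a three-crossing braid and one $2\times2$ matrix. The resulting six-term complex is not new. Up to conventions it is Hogancamp's $Q_3$ \cite{Ho}, which corresponds to one period of the third Cooper--Krushkal projector \cite{CK}. The relation of such projectors to full twists is due to Rozansky \cite{Ro}, and the idea of studying the full twist through cones of ``eigenmaps'' is due to Elias and Hogancamp \cite{EH}. We verify directly all that we need about this complex. Our contribution is to combine it with the degree argument above. As in \cite{KS}, we also use Murasugi's normal form and the structure of thin homology, and we include short proofs of both.

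\section{Preliminaries}

We write $\sigma_1,\sigma_2$ for the generators of the $3$-strand braid group and $\Delta=\sigma_1\sigma_2\sigma_1$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and $\Delta^2=(\sigma_1\sigma_2)^3$ is central.

The complex $\br{T}$ of a tangle is taken in Bar-Natan's category of dotted cobordisms over $\Z$ \cite{BN05,BN07}. Thus a sphere is $0$, a dotted sphere is $1$, two dots on one component give $0$, and a neck equals the sum of the two ways of cutting it and dotting one side. Products denote stacking from bottom to top. With bottom endpoints $1,2,3$ and top endpoints $1',2',3'$, the five crossingless matchings are the identity $\one$ and
\begin{align*}
e_1&=\{12,\,1'2',\,33'\}, & p_1=e_1e_2&=\{12,\,2'3',\,31'\},\\
e_2&=\{23,\,2'3',\,11'\}, & p_2=e_2e_1&=\{23,\,1'2',\,13'\}.
\end{align*}
Each of these four has two \emph{turnbacks} and one \emph{through strand}. Writing $s$ for a saddle, we have
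\begin{equation}\label{eq:crossing}
\br{\sigma_i}=(q\one\xrightarrow{s}uq^2e_i),\qquad
\br{\sigma_i^{-1}}=(u^{-1}q^{-2}e_i\xrightarrow{s}q^{-1}\one).
\end{equation}
Mirroring a diagram reverses all cobordisms and negates all degrees.

Links are oriented and based. A closed braid is based on the arc closing its first strand. The Khovanov complex $C(L)$ is then a complex of free graded $A$-modules, where $1,X\in A$ have degrees $1,-1$, and its homotopy type over $A$ is an invariant of the based link \cite{Kh03}. Its homology $\Kh(L)$ does not depend on the base point. The \emph{reduced} homology is that of $q^{-1}C(L)/X$, and its graded Euler characteristic is the Jones polynomial $J_L(q)$. We call $L$ \emph{$d$-thin} if its reduced homology is free abelian and supported in the bidegrees $(i,d+2i)$.

We quote three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Twist regions} \cite[\S6.2]{Kh00}. For $m\geq1$,
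\[
\br{\sigma_1^m}\simeq(q^m\one\xrightarrow{s}uq^{m+1}e_1\to u^2q^{m+3}e_1\to\dots\to u^mq^{3m-1}e_1),
\]
where the unlabelled maps are alternately the difference and the sum of the dots on the two turnbacks.

\item[(F2)] \emph{Alternating links} \cite{Lee}, \cite[Thm.~1]{MO}. Suppose that a connected alternating diagram has $n_+$ positive crossings and that its all-$0$ smoothing has $c$ circles. Then the link is $d$-thin for $d=n_++1-c$, which is minus its signature \cite{GL}.

\item[(F3)] \emph{Lee's theorem} \cite{Lee}, in its integral form \cite[\S2]{MTV}. Let $\Omega(L)$ be the complex built from the Frobenius algebra $\Z[H][Y]/(Y^2-HY)$ with coproduct $1\mapsto Y\otimes1+1\otimes Y-H$, where $Y$ is set to $0$ on the based circle. At $H=1$ its $i$-th homology is free abelian of rank $a_i$, the number of sublinks $E$, possibly empty, that avoid the base point and satisfy $2\lk(E,L\setminus E)=i$. (The unreduced theory has one generator for each orientation. Setting $Y=0$ selects the direct summand where the based component has a prescribed orientation.)
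\end{enumerate}

\subsection{Diagonals}

The module $u^iq^jA$ is said to lie on the \emph{diagonal} $j-2i$. We write $\delta(C)\leq d$, respectively $\delta(C)=d$, if $C$ is homotopy equivalent to a complex built from finitely many such modules, all on diagonals at most $d$, respectively equal to $d$. For example $\delta(K)=4$, and the shift $u^4q^{12}$ raises diagonals by $4$.

\begin{lemma}\label{lem:diagonal}
Let $C'\to C\to C''$ be an exact triangle with $\delta(C')=d$.
\begin{enumerate}
\item If $\delta(C'')\leq d'$, then $\delta(C)\leq\max(d,d')$. If moreover $d'<d$, then $C\simeq C'\oplus C''$.
\item If $\delta(C'')=d$ and $C=C(L)$, then $L$ is $d$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose representatives of $C'$ and $C''$ on the stated diagonals. Up to homotopy, $C$ is $C'\oplus C''$ with an additional differential from $C''$ to $C'$. A component $u^iq^jA\to u^{i+1}q^{j'}A$ of a differential is an integer if $j'=j$, a multiple of $X$ if $j'=j+2$, and zero otherwise. So it cannot raise the diagonal, and it vanishes modulo $X$ if it preserves the diagonal. Both claims follow.
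\end{proof}

\section{A polynomial time algorithm for 3-braids}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:triangle}, whose proof is given in Section~\ref{sec:proof}. A coarse version of Murasugi's normal form is enough; compare \cite[Prop.~2.1]{Mu} and \cite[Prop.~3.1]{KS}.

\begin{lemma}\label{lem:normal}
Given a $3$-braid word $\beta$ of length $n$, one can find in polynomial time a word $\Delta^{2k}v$ of length $O(n)$, with $k\geq0$, which is conjugate to $\beta$ or to its mirror image, and in which either
\begin{enumerate}
\item[(a)] $v$ is a word in $\sigma_1^{-1}$ and $\sigma_2$ containing both letters, or
\item[(b)] $v=\sigma_1^m\sigma_2^\varepsilon$ with $m\in\Z$ and $\varepsilon\in\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\Delta$ and $y=\sigma_1\sigma_2$, so that $\sigma_1=y^{-1}x$ and $\sigma_2=xy^{-1}$. Work modulo $\Delta^2$, rewrite $\beta$ in $x$ and $y$, and reduce it cyclically using $x^2=y^3=1$. The result is $1$, $x$, $y^{\pm1}$, or a cyclic product of syllables $xy\equiv\sigma_1^{-1}$ and $xy^{-1}=\sigma_2$. Now $x$ is conjugate to $\sigma_1^2\sigma_2$, and $\sigma_2^m$ to $\sigma_1^m$. Hence $\beta$ is conjugate to $\Delta^{2k}v$ with $v$ of type (a) or (b) and $k=(w(\beta)-w(v))/6$. If $k<0$, invert every letter, and in type (a) also exchange $\sigma_1$ with $\sigma_2$.
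\end{proof}

The next lemma is a known description of thin links; see \cite{Sh} and \cite[Lm.~3.5]{KS}. The change of variables in its proof goes back to \cite{Kh06,Na}.

\begin{lemma}\label{lem:thin}
If $L$ is $d$-thin, then
\[
C(L)\simeq\bigoplus_i u^iq^{d+2i}\bigl(A^{\oplus a_i}\oplus N^{\oplus b_i}\bigr),
\]
where $a_i$ is as in \textup{(F3)} and $(-1)^i(a_i+b_i+b_{i-1})$ is the coefficient of $q^{d+2i}$ in $J_L(q)$. In particular $\delta(C(L))=d$.
\end{lemma}

\begin{proof}
Let $X_0$ be the variable of the based circle in a smoothing. Put $H=-2X_0$, and on each circle replace the variable $X$ by $Y=X-X_0$. Then $Y^2=HY$, and the factor $X'+X''$ introduced by splitting a circle becomes $Y'+Y''-H$. Thus $C(L)\cong\Omega(L)\otimes_{\Z[H]}A$, and $\Omega(L)/H$ is the reduced complex.

A bounded complex of finitely generated free abelian groups with free homology is a direct sum of copies of $\Z$ and of $\Z\xrightarrow{1}\Z$. Apply this to $\Omega(L)/H$, and cancel the corresponding isomorphisms in $\Omega(L)$ by Gaussian elimination. The surviving generators lie in bidegrees $(i,d+2i)$, so the surviving differential is $H\partial$ for an integer matrix $\partial$. By (F3), the $i$-th homology of $\partial$ is $\Z^{a_i}$. So $\partial$ decomposes in the same way, and after tensoring with $A$ its two kinds of summands become $A$ and $N$. Taking Euler characteristics gives the relation for the $b_i$.
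\end{proof}

\begin{proposition}\label{prop:split}
Let $v$ be as in Lemma~\ref{lem:normal}, and put $r=1$ in type \textup{(a)} and $r=2$ in type \textup{(b)}. For all $l\geq r$,
\begin{equation}\label{eq:recursion}
C(\Delta^{2l+2}v)\simeq u^4q^{12}C(\Delta^{2l}v)\oplus q^{w(v)+6l}K.
\end{equation}
In type \textup{(a)}, the closure of $\Delta^{2l}v$ is $(w(v)+4l)$-thin for $l=0,1$.
\end{proposition}

\begin{proof}
Say that $\beta$ has \emph{height at most $h$} if $\delta(C(\beta))\leq w(\beta)+h$. In that case the first term of \eqref{eq:triangle} has $\delta=w(\beta)+4$ and the third has $\delta\leq w(\beta)+4+h$. Since $w(\Delta^2)=6$, Lemma~\ref{lem:diagonal}(1) shows that $\Delta^2\beta$ has height at most $\max(h,0)-2$, and that the triangle splits if $h<0$. For \eqref{eq:recursion} it therefore suffices that $v$ have height at most $0$ in type (a), and at most $2$ in type (b).

In type (a) the closure of $v$ is a connected alternating diagram. If it has $n_-$ negative crossings, its all-$0$ smoothing is the closure of $e_1^{n_-}$, which has $n_-+1$ circles. So it is $w(v)$-thin by (F2), and $\delta(C(v))=w(v)$. Lemma~\ref{lem:diagonal}(2) then shows that the closure of $\Delta^2v$ is $(w(v)+4)$-thin.

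In type (b) the closure of $v$ is the torus link $T(2,m)$, with an extra split circle if $\varepsilon=0$. We have $\delta(C(T(2,m)))\leq m+1$, by (F2) and Lemma~\ref{lem:thin} if $m\neq0$ and directly if $m=0$. An extra circle raises this bound by $1$. In all cases $\delta(C(v))\leq w(v)+2$.
\end{proof}

\begin{algorithm}[ht]
\caption{Integral Khovanov homology of the closure of a $3$-braid word $\beta$}\label{alg}
\begin{algorithmic}[1]
\State Find $\Delta^{2k}v$ by Lemma~\ref{lem:normal}. Let $L$ be the closure of $\Delta^{2\min(k,r)}v$, with $r$ as in Proposition~\ref{prop:split}.
\State In type (a), compute $J_L(q)$ and the linking numbers, and obtain $\Kh(L)$ from Lemma~\ref{lem:thin}.
\State In type (b), compute $\Kh(L)$ directly, using (F1) for the twist region $\sigma_1^m$.
\State Apply \eqref{eq:recursion} to the homology for each $l$ with $r\leq l<k$, in increasing order.
\State If Line 1 passed to the mirror image, dualize.
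\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg} is correct by Proposition~\ref{prop:split}, and Line 1 takes polynomial time in the length $n$ of $\beta$.

In Line 2, substitute $\sigma_i^{\pm1}\mapsto q^{\pm1}\one-q^{\pm2}e_i$ and multiply out, one letter at a time, in the Temperley--Lieb algebra with basis $\one,e_1,e_2,p_1,p_2$ and circle value $q+q^{-1}$. Closing up gives $(q+q^{-1})J_L(q)$. Each letter at most triples the sum of the absolute values of the coefficients, so this takes $O(n^2)$ additions of integers with $O(n)$ bits. There are at most three components, and their linking numbers are read off the word. This gives the $a_i$, and the $b_i$ follow recursively from the lowest degree upwards. They determine $\Kh(L)$, as the homology of $N$ is $q^{-1}\Z\oplus uq\,\Z/2\oplus uq^3\Z$.

In Line 3 there are at most $13$ crossings outside $\sigma_1^m$. By (F1) or its mirror image, $C(L)$ is equivalent to an explicit complex of length $O(n)$ whose differentials are integer matrices of bounded size with bounded entries. Each homological degree thus needs a bounded amount of linear algebra.

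Line 4 consists of $O(n)$ steps, each of which shifts the table of multiplicities and adds the seven cyclic summands of the homology of $K$. By the universal coefficient theorem, Line 5 moves free summands from bidegree $(i,j)$ to $(-i,-j)$ and torsion summands to $(1-i,-j)$.
\end{proof}

\begin{remark}
In type (a) we have shown that $C(\Delta^{2k}v)$ is equivalent to a sum of shifted copies of $A$ and $N$, so all torsion has order $2$. This recovers the case of the Przytycki--Sazdanovi\'c conjecture that was first settled in \cite{Sch}. The thinness of $\Delta^2v$ in type (a) is also known: Baldwin showed that its closure is quasi-alternating \cite{Ba}.
\end{remark}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:proof}

We construct a chain map $\br{\Delta}\to u^4q^{12}\br{\Delta^{-1}}$ which becomes an equivalence when multiplied by $e_1$ or $e_2$. Note that there are three saddles out of $e_i$, one for each pair of its arcs. Joining the two turnbacks gives $\one$, and joining the through strand to one or the other turnback gives $p_1$ or $p_2$.

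As in the usual proof of invariance under the third Reidemeister move \cite{BN05,BN07}, the complex $\br{\Delta}$ is equivalent to
\[
D=\Bigl(q^3\one\xrightarrow{\left(\begin{smallmatrix}s\\-s\end{smallmatrix}\right)}uq^4(e_1\oplus e_2)
\xrightarrow{\left(\begin{smallmatrix}s&s\\ s&s\end{smallmatrix}\right)}u^2q^5(p_1\oplus p_2)\Bigr).
\]
Indeed, the vertex $101$ of the cube of $\sigma_1\sigma_2\sigma_1$ deloops to $q^4e_1\oplus q^6e_1$, and these summands cancel against the vertices $001$ and $111$. The only new arrow is a signed saddle from $100$ to $011$. Four of the six signs can be chosen by rescaling the objects, and the other two are forced because the differential squares to zero.

Let $D^*\simeq\br{\Delta^{-1}}$ be the mirror complex and put $D'=u^4q^{12}D^*$. Then $D$ ends with $u^2q^5(p_1\oplus p_2)$, and $D'$ begins with $u^2q^7(p_1\oplus p_2)$. Between these two terms define
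\[
\mu=\begin{pmatrix}t&-S\\-S&t\end{pmatrix}.
\]
Here $t$ is the sum of the dots on the two turnbacks of $p_a$. For $a\neq b$, the map $S$ is the composite of saddles $p_a\to e_i\to p_b$. This cobordism is a single disc, so it does not depend on $i$.

\begin{lemma}\label{lem:mu}
The matrix $\mu$ is a chain map $D\to D'$, and $\mu e_i\colon De_i\to D'e_i$ is a homotopy equivalence for $i=1,2$.
\end{lemma}

\begin{proof}
The composite of $\mu$ with the last differential of $D$ has entries $ts-Ss\colon e_i\to p_b$, where $Ss$ is the sequence of saddles
\[
e_i\to p_a\to e_i\to p_b .
\]
The first two form a neck between the through strand of $e_i$ and one turnback. Cutting it gives the sum of the dots on these two arcs. The third saddle leaves that turnback alone, and puts the through strand on the same sheet as the other turnback of $p_b$. Hence $Ss=ts$. Reversing all cobordisms shows that the composite of $\mu$ with the first differential of $D'$ also vanishes, so $\mu$ is a chain map.

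Now let $p=e_{3-i}e_i$, so that $pe_i$ is $p$ together with a circle. The birth and the death of this circle define maps
\begin{equation}\label{eq:retract}
u^2q^6p\longrightarrow De_i\xrightarrow{\ \mu e_i\ }D'e_i\longrightarrow u^2q^6p .
\end{equation}
They are chain maps because $D$ ends and $D'$ begins in degree $2$. The composite involves only one diagonal entry $t$ of $\mu$. Exactly one of the two dots in $t$ lies on the circle, so the sphere relations show that the composite is the identity.

The unoriented tangles $\Delta e_i$ and $\Delta^{-1}e_i$ are both isotopic to $p$, by one first and one second Reidemeister move. So all four complexes in \eqref{eq:retract} are equivalent to shifted copies of $p$. By neck cutting, the maps between such copies are spanned by dotted identities. A non-zero map therefore preserves the $u$-shift and cannot lower the $q$-shift, and for equal shifts it is an integer multiple of the identity. It follows that the four shifts agree and that the three maps are integers with product $1$. In particular $\mu e_i$ is an equivalence.
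\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Complete $\mu$ to an exact triangle $Q\to D\to D'$. By Lemma~\ref{lem:mu}, both $Qe_1$ and $Qe_2$ are contractible, so \eqref{eq:crossing} gives $Q\br{\sigma_i^{\pm1}}\simeq q^{\pm1}Q$. Multiplying the triangle on the right by $\br{\Delta\beta}$ therefore yields an exact triangle
\[
q^{w(\beta)+3}Q\longrightarrow\br{\Delta^2\beta}\longrightarrow u^4q^{12}\br{\beta}.
\]
Closing up gives \eqref{eq:triangle} with the closure $K'$ of $q^3Q$ in place of $K$.

Since $K'$ is independent of $\beta$, we may identify it by taking $\beta=(\sigma_1\sigma_2)^{-1}$. This braid closes to the unknot, and $\Delta^2\beta=(\sigma_1\sigma_2)^2$ closes to the right-handed trefoil. The latter is $2$-thin with Jones polynomial $q^2+q^6-q^8$, so by Lemma~\ref{lem:thin} the triangle reads
\[
q^{-2}K'\longrightarrow q^2A\oplus u^2q^6N\longrightarrow u^4q^{12}A .
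\]
The second map is zero, as its source vanishes in homological degree $4$. Hence $q^{-2}K'\simeq q^2A\oplus u^2q^6N\oplus u^5q^{12}A$, that is, $K'\simeq K$.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:triangle} reflects the fact that the full twist has two eigenvalues on the Temperley--Lieb algebra on three strands. On four strands it has three, so the cone of a single eigenmap no longer kills all the $e_i$.

\begin{question}
Fix a $4$-braid $\beta$. Can iterated cones of eigenmaps be used to compute the Khovanov homology of the closure of $\beta$ with $k$ full twists added, in time polynomial in $k$?
\end{question}

\end{document}
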